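\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}
\numberwithin{equation}{section}

\def\inv{^{-1}}
\def\p{\varphi}
\def\pq{\preccurlyeq}
\def\sq{\succcurlyeq}
\def\dom{\trianglelefteq}
\def\End{\mathrm{End}}

\title{The Burnside Problem for Matrix Semigroups over Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every finitely generated torsion semigroup of matrices over a commutative semiring is finite. This was known for commutative rings and for certain special semirings, such as the tropical ones. When the cyclic subsemigroups have bounded order, the semigroup has a computable size bound that does not depend on the semiring. The theorem extends to finitely generated projective modules but, in contrast with the case of rings, it fails for a module with two generators.
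\end{abstract}
\maketitle

\section{Introduction}
Our subject is the Burnside problem for semigroups of matrices over a commutative semiring. A semigroup is \emph{torsion} if each of its elements generates a finite subsemigroup, and the problem asks whether a finitely generated torsion semigroup must be finite. For abstract semigroups the answer is negative~\cite{MH}. See~\cite{dLV} for an account of finiteness conditions for semigroups.

Matrix semigroups over semirings are the transition semigroups of weighted automata~\cite{BR}. Izhakian, Rhodes and Steinberg~\cite{IRS} showed that the irreducible representations of a finite semigroup are obtained from those of its maximal subgroups over any commutative semiring, just as they are over a field. It is natural to ask whether the other basic link between finiteness and linearity, the theorem of Schur, holds in the same generality.

Let us recall what is known. Schur~\cite{Schur} proved that finitely generated torsion groups of complex matrices are finite. McNaughton and Zalcstein~\cite{MZ} proved the corresponding theorem for semigroups over any field; see also~\cite{Jacob,MS,Steinberg}. Straubing~\cite{Straubing} treated commutative rings. Among semirings that do not embed in rings, Simon~\cite{Simon} settled the tropical semiring of natural numbers in his solution of the finite power problem. Mascle~\cite{Mascle} settled the tropical integers and the rational languages on one letter, and Gaubert~\cite{Gaubert} the real max-plus semiring. The proofs for rings use subtraction, while the others use the particular order or arithmetic of the semiring at hand. We know of no earlier answer for arbitrary commutative semirings, or even for arbitrary idempotent ones.

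We show in Theorem~\ref{main} that the answer is positive for every commutative semiring. No order, cancellation or chain condition is assumed. It follows that a finitely generated torsion semigroup has a faithful matrix representation over some commutative semiring only if it is finite, and that there is a bound on the size of matrix semigroups of bounded exponent which is uniform in the semiring (Corollaries~\ref{linear} and~\ref{bound}). Over a commutative ring, the theorem holds for the endomorphisms of any finitely generated module, because they satisfy a polynomial identity. Theorem~\ref{counter} shows that this is false for semirings. In particular, the identities of matrix semirings do not by themselves imply our result.

The proof is by minimal counterexample. We pass to a semiring in which every scalar is either invertible or has a finite orbit under the semigroup. Section~\ref{seclift} shows how to discard terms with finite orbit, without subtracting them. This takes us outside the class of matrix semigroups, to a larger class introduced in Section~\ref{secfloor}. In Section~\ref{secproof} we then argue by induction on the degree and on the rank of a group of weights of closed paths. Several ingredients are borrowed. The use of Brown's theorem on matrix semigroups goes back to~\cite{Simon,Straubing,Gaubert}, the use of uniformly recurrent words follows~\cite{dLV}, and passing to a maximal infinite quotient is a standard device. We use the theorems of Shirshov and of McNaughton and Zalcstein, but none of the results on tropical semirings.

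\section{Preliminaries}
Our semirings have commutative addition and a multiplicatively absorbing zero, but need not have an identity. The letter $k$ always denotes a commutative semiring with identity, and $k^{\times}$ is its group of invertible elements. (Any commutative semiring embeds in one with zero and identity, so this is no restriction.)

For elements of a semiring $R$, write $a\leq b$ if $a+x=b$ for some $x\in R$. Write $a\pq b$ if $a\leq mb$ for some positive integer $m$, and $a\approx b$ if $a\pq b\pq a$; the last relation also appears in~\cite[Proposition~4.1]{IRS}. The preorders $\leq$ and $\pq$ are compatible with both operations and are computed entrywise in $M_n(k)$. A sum of elements $\pq z$ is again $\pq z$. Neither preorder need be antisymmetric: in a ring, any two elements are related. However,
\begin{equation}\label{absorb}
a+a=a\ \text{ and }\ a\leq b\quad\text{imply}\quad a+b=b.
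\end{equation}

We say that $a$ and $b$ are \emph{congruent modulo $z$} if $a+x=b+y$ for some $x,y\pq z$. This is an equivalence relation. A subset of $R$ is \emph{finite modulo $z$} if it meets only finitely many classes. If $T$ is a multiplicative subsemigroup with $tz\pq z$ and $zt\pq z$ for all $t\in T$, then the relation is a congruence on $T$.

Let $S$ be a semigroup with finite generating alphabet $A$. We write $[u]\in S$ for the value of a word $u\in A^+$. Note that $S$ is finite if and only if, for some $L$, each word of length $L$ has the same value as a shorter word. The next two facts are due to Brown~\cite{Brown}.

\begin{Fact}\label{brown}
Suppose that $S$ is infinite and that $\p$ is a homomorphism from $A^+$ to a finite semigroup. Then there is a finite set $B\subseteq A^+$ whose values generate an infinite subsemigroup of $S$ and which $\p$ maps to a single idempotent. In particular, for any congruence of finite index on $S$, some class contains an infinite finitely generated subsemigroup.
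\end{Fact}

In its usual form, Brown's theorem says that a semigroup is locally finite if it maps to a finite semigroup with locally finite preimages of idempotents. Fact~\ref{brown} is that statement applied to the semigroup of pairs $([u],\p(u))$.

\begin{Fact}\label{syndetic}
For any finite colouring of the positive integers, there is a $g$ such that there are arbitrarily long monochromatic increasing sequences with gaps at most $g$.
\end{Fact}

An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently long factors. Every infinite factor-closed language over a finite alphabet contains all factors of some uniformly recurrent word~\cite{dLV}. Applying this to the words that are shortlex least among words with the same value gives the following.

\begin{Fact}\label{recurrent}
If $S$ is infinite, there is a uniformly recurrent word over $A$ whose distinct non-empty factors have distinct values in $S$.
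\end{Fact}

The \emph{standard identity} of degree $N\geq 2$ is
\[\sum_{\sigma\ \mathrm{even}}x_{\sigma(1)}\cdots x_{\sigma(N)}=\sum_{\sigma\ \mathrm{odd}}x_{\sigma(1)}\cdots x_{\sigma(N)}.\]
By the Amitsur--Levitzki theorem~\cite{AL}, it holds with $N=2n$ for generic $n\times n$ matrices. Their entries lie in a polynomial semiring over $\mathbb N$, so it holds in $M_n(k)$. We include the proof of the following known result.

\begin{Fact}\label{pi}
A finitely generated torsion subsemigroup $T$ of a ring satisfying a standard identity is finite.
\end{Fact}
\begin{proof}
Let $\Lambda$ be the subring generated by $T$. By Shirshov's height theorem~\cite{Shirshov}, there are a finite set $V\subseteq T$ and an integer $h$ such that $\Lambda$ is additively spanned by products of at most $h$ powers of elements of $V$. Hence $\Lambda$ is a finitely generated abelian group. Its additive torsion is a finite ideal, and the quotient by this ideal embeds in a matrix ring over $\mathbb Q$. The image of $T$ there is finite by~\cite{MZ}, so $T$ is finite.
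\end{proof}

\section{Lifting finiteness from a quotient}\label{seclift}
Throughout this section, $R$ is a semiring satisfying a standard identity. Our first lemma confines the use of subtraction to the elements lying below a given one.

\begin{Lemma}\label{difference}
Let $T\subseteq R$ be a finitely generated torsion semigroup. Let $d\in R$ satisfy $d^2,td,dt\pq d$ for all $t\in T$, and suppose that any two elements of $T$ are congruent modulo $d$. Put $s\sim s'$ if $s+w=s'+w$ for some $w\pq d$. Then $\sim$ is a congruence of finite index on $T$.
\end{Lemma}
\begin{proof}
The set $J=\{x\mid x\pq d\}$ is a subsemiring with $TJ\cup JT\subseteq J$, so $\sim$ is a congruence. Let $J^{\pm}$ be the ring of differences of $J$ and fix an idempotent $e\in T$. Left and right multiplication by $e$ extend to $J^{\pm}$ and make $\mathbb Ze\oplus J^{\pm}$ a ring with $e^2=e$. This ring satisfies the standard identity of $R$. Indeed, by multilinearity it suffices to substitute $e$ and elements of $J$, and then either all arguments are $e$ or both sides are computed in $J$.

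Consider the additive subgroup
\[N=\{y-x\mid x,y\in J,\ e+x=e+y\}\subseteq J^{\pm}.\]
If $e+x=e+y$, then $e+xe=e+ye$. Also $ez+xz=ez+yz$ for $z\in J$, so $(y-x)z=0$ in $J^{\pm}$. By symmetry, $N$ is an ideal. Let $\Lambda=(\mathbb Ze\oplus J^{\pm})/N$.

For $s\in T$, choose $x,y\in J$ with $s+x=e+y$ and put $\psi(s)=e+y-x\in\Lambda$. A second choice $x',y'$ satisfies $e+y+x'=e+y'+x$, so $\psi$ is well defined. For $z\in J$ we have $sz=(e+y-x)z$ and $zs=z(e+y-x)$ in $J^{\pm}$. Now let $s'+x'=e+y'$. Then
\[ss'+(sx'+xs'+xx')=e+(ey'+ye+yy'),\]
and substituting for $sx'$ and $xs'$ gives $\psi(ss')=\psi(s)\psi(s')$. Thus $\psi(T)$ is finite by Fact~\ref{pi}.

Suppose that $\psi(s)=\psi(s')$. Then there are $x'',y'',z\in J$ such that $e+x''=e+y''$ and $y+x'+x''+z=y'+x+y''+z$. With $w=x+x'+x''+z$ we get
\[s+w=e+y+x'+x''+z=e+y'+x+y''+z=e+y'+x+x''+z=s'+w.\]
Hence $s\sim s'$, and $\sim$ has finite index.
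\end{proof}

One cannot cancel $w$ in general. The next lemma shows that multiplying by a long product has the same effect, provided $d$ is built from invariant summands.

\begin{Lemma}\label{lift}
Let $T\subseteq R$ be a finitely generated torsion semigroup and let $d=d_1+\cdots+d_r$, where
\[td_i=d_i=d_it\quad\text{and}\quad d_i\leq t\]
for all $t\in T$ and all $i$. If $T$ is finite modulo $d$, then $T$ is finite.
\end{Lemma}
\begin{proof}
We have $d^2\pq td=d$. By Fact~\ref{brown}, we may assume that any two elements of $T$ are congruent modulo $d$. By Lemma~\ref{difference}, there are $L$ and $m\geq1$ such that for each word $v$ of length $L$ in the generators there is a shorter word $v'$ with $[v]+md=[v']+md$.

Put $M=rm$ and let $t_1,\ldots,t_M\in T$. Choose a sequence $i_1,\ldots,i_M$ in which each of $1,\ldots,r$ occurs $m$ times, and write $t_j=g_j+d_{i_j}$. Let $P_j=g_1\cdots g_j$, with $P_0$ a formal identity. For every $s\in T$,
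\[t_1\cdots t_Ms=P_Ms+\sum_{j=1}^MP_{j-1}d_{i_j}t_{j+1}\cdots t_Ms=P_Ms+\sum_{j=1}^MP_{j-1}d_{i_j}.\]
Moreover, $P_Md_{i_j}\leq P_{j-1}t_j\cdots t_Md_{i_j}=P_{j-1}d_{i_j}$. So the last sum equals $P_M(md)+z$ for some $z$ independent of $s$, and
\[t_1\cdots t_Ms=P_M(s+md)+z.\]
Therefore $[uv]=[uv']$ for all words $u$ of length $M$. Every word of length $M+L$ can thus be shortened, and $T$ is finite.
\end{proof}

We can now discard from the generators any summands with finite orbits.

\begin{Prop}\label{delete}
Let $S\subseteq R$ be an infinite torsion semigroup with finite generating alphabet $A$. Suppose that $[a]=g_a+b_a$ for $a\in A$, where $S^1b_aS^1$ is finite. For $u=a_1\cdots a_{\ell}$ put $g(u)=g_{a_1}\cdots g_{a_{\ell}}$. Then there are a finite set $B\subseteq A^+$, generating a subsemigroup $T$, and an element $z\in R$ such that:
\begin{enumerate}
\item $z^2,tz,zt\pq z$ for all $t\in T$;
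\item for each $u\in B^+$, one has $[u]=g(u)+x$ with $x\pq z$;
\item $T$ is infinite modulo $z$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $Y$ be the finite set $\bigcup_aS^1b_aS^1$. For a word $u$, put
\[F(u)=\{[u']b_a[u'']\mid u=u'au''\}\subseteq Y,\]
where the empty word acts as the identity. Then $F(uv)=F(u)[v]\cup[u]F(v)$. Hence recording $F(u)$, together with the left and right actions of $[u]$ on $Y$, defines a homomorphism from $A^+$ to a finite semigroup. Choose $B$ by Fact~\ref{brown}. Then $T$ is infinite and $F(u)=F$ is constant on $B^+$. All elements of $T$ act in the same way on the left of $Y$, and likewise on the right, and $tF\cup Ft\subseteq F$ for $t\in T$.

Let $z$ be the sum of the elements of $F$. Each element of $F(u)$ is $\leq[u]$, so $z\pq t$ for all $t\in T$, and (1) follows. Expanding $[u]$ according to the first position where a term $b_a$ is chosen gives
\[[u]=g(u)+\sum_{u=u'au''}g(u')b_a[u''],\]
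which proves (2).

For $y\in F$, the element $d_y=tyt'\in F$ does not depend on $t,t'\in T$. These elements satisfy the hypotheses of Lemma~\ref{lift}, and their sum is $d=tzt'$. If $T$ were finite modulo $z$, then each set $tTt'$ would be finite modulo $d$. As $t,t'$ run over the generators, these sets cover all but finitely many elements of $T$. So $T$ would be finite modulo $d$, and hence finite by Lemma~\ref{lift}. This proves (3).
\end{proof}

\section{Matrix semigroups with a floor}\label{secfloor}
The quotient of a matrix semigroup modulo a matrix $z$ is not, on the face of it, a matrix semigroup. We therefore enlarge the class under consideration.

\begin{Def}[Floor]
A \emph{floor} is a matrix $f\in M_n(k)$ with $f+f=f$ and $f^2\leq f$. Put
\[R_f=\{s\in M_n(k)\mid s+f=s,\ sf\leq f,\ fs\leq f\},\qquad s\circ t=st+f.\]
A \emph{floored semigroup} of \emph{degree} $n$ is a subsemigroup of $(R_f,\circ)$.
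\end{Def}

Any product having $f$ as a factor is additively idempotent. So \eqref{absorb} gives $sf+f=f=fs+f$ for $s\in R_f$, and hence
\[s_1\circ\cdots\circ s_m=s_1\cdots s_m+f.\]
It follows that $(R_f,+,\circ)$ is a semiring with zero element $f$ and that it satisfies the standard identity of degree $2n$. Thus Section~\ref{seclift} applies to it. Ordinary matrix semigroups are the case $f=0$. Applying a homomorphism of semirings to the entries, or conjugating by an invertible diagonal matrix, takes floored semigroups to floored semigroups.

If $x+x'=mr$ with $r\in R_f$ and $x,x'\in M_n(k)$, then $x+f$ and $x'+f$ belong to $R_f$ and have sum $mr$. Consequently, for elements of $R_f$, the relations $\leq$, $\pq$ and congruence modulo $z\in R_f$ have the same meaning in $R_f$ as in $M_n(k)$. We use this without further comment.

\begin{Lemma}\label{quotient}
Let $S\subseteq R_f$ be a floored semigroup and let $z\in R_f$ satisfy $z\circ z,\ s\circ z,\ z\circ s\pq z$ for all $s\in S$. Then the quotient of $S$ modulo $z$ is isomorphic to a floored semigroup of the same degree over a commutative semiring $k'$. If $s_{pq}\pq z_{pq}$, then the $(p,q)$-entry of the image of $s$ equals that of the new floor.
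\end{Lemma}
\begin{proof}
Make $k\times k$ a commutative semiring with componentwise addition and
\[(a,j)(b,i)=(ab,\ ai+jb+ji).\]
Identify $(a,j)$ with $(a',j')$ if $j\approx j'$ and $a,a'$ are congruent modulo $j$. This is clearly compatible with addition. It is compatible with multiplication by $(b,i)$, because $ai\pq a'i+ji$ and symmetrically, while $ab$ and $a'b$ are congruent modulo $jb$. Let $k'$ be the quotient.

View a pair of matrices over $k$ as a matrix over $k'$. Then $(0,z)$ is a floor, and $(s,z)\in R_{(0,z)}$ for $s\in S$. Since $f\leq z$, we have
\[(s,z)(t,z)+(0,z)=(st,z)=(s\circ t,z).\]
The kernel of $s\mapsto(s,z)$ is congruence modulo $z$. The last assertion is immediate from the definition of $k'$.
\end{proof}

\begin{Def}[Reduced]
An infinite floored semigroup $S$ over $k$ is \emph{reduced} if the set of matrices $wS$ is finite for each non-invertible $w\in k$.
\end{Def}

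Infinite subsemigroups of reduced semigroups are reduced. Also, the entries of the matrices in $wS$ are again non-invertible. So if $b$ is a matrix whose entries are sums of non-invertible elements, then the sets $bS$, $Sb$ and $SbS$ are finite.

\begin{Lemma}\label{reduce}
If $S$ is an infinite finitely generated floored semigroup over $k$, then there is a homomorphism $k\to k'$ under which the image of $S$ is infinite and reduced.
\end{Lemma}
\begin{proof}
Consider the congruences on $k$ over whose quotients $S$ remains infinite. Finiteness of the image of $S$ is witnessed by finitely many equalities between entries, so this family is closed under unions of chains. By Zorn's lemma, we may assume that $S$ becomes finite over every proper quotient of $k$. If $w$ is not multiplicatively cancellable, then $\{(a,b)\mid wa=wb\}$ is a non-trivial congruence, and so $wS$ is finite. Let $k'\supseteq k$ be obtained by inverting all cancellable elements. A non-invertible element of $k'$ has a non-cancellable numerator, so $S$ is reduced over $k'$.
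\end{proof}

\subsection{Graphs}
Let $S\subseteq R_f$ have finite generating alphabet $A$. Consider a finite directed multigraph $\Gamma$ on the vertices $1,\ldots,n$, in which each edge has a label in $A$ and a weight in $k$. The weight of a path is the product of the weights of its edges. Let $W(u)_{pq}$ be the sum of the weights of the paths from $p$ to $q$ labelled $u$. We call $\Gamma$ a \emph{graph for $S$} if $[a]=W(a)+f$ for $a\in A$, in which case $[u]=W(u)+f$ for all $u\in A^+$. Such graphs exist: take one edge for each entry of each generator.

A path is \emph{good} if its weight is invertible, that is, if all its edges have invertible weight. The \emph{rank} of $\Gamma$ is the torsion-free rank of the subgroup of $k^{\times}$ generated by the weights of good closed paths. It is finite, since simple closed paths suffice to generate this group. We call $\Gamma$ \emph{positive} if for each label and all vertices $p,q$ there is a good edge from $p$ to $q$ with that label.

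For a finite set $B\subseteq A^+$, let $\Gamma_B$ be the graph whose edges are the paths of $\Gamma$ labelled by words of $B$. It is a graph for the subsemigroup generated by $B$. Its rank is at most that of $\Gamma$, and it is positive if $\Gamma$ is.

\begin{Prop}\label{positive}
Assume that all finitely generated torsion floored semigroups of degree less than $n$ are finite. Let $S$ be a reduced, finitely generated torsion floored semigroup of degree $n$, with graph $\Gamma$. Then $n\geq2$, and there is a finite set $B$ of words, generating an infinite subsemigroup, such that $\Gamma_B$ is positive.
\end{Prop}
\begin{proof}
A floored semigroup of degree $1$ is commutative, so $n\geq2$. Assign to a word $u$ the relation consisting of the pairs $(p,q)$ joined by a good path labelled $u$. This is a homomorphism to the monoid of binary relations. Apply Fact~\ref{brown} to obtain $B$ and an idempotent relation $E$. If $E$ is universal, we are done. Suppose that it is not, and replace $S,\Gamma$ by the subsemigroup generated by $B$ and $\Gamma_B$. As $E$ is transitive, the vertices split into non-empty sets $C$ and $D$ with no good edge from $D$ to $C$. We denote blocks of matrices by subscripts.

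Let $b_a$ be $f$ plus the $DC$-block of $W(a)$, and let $g_a$ be $f$ plus the other three blocks. Since $S$ is reduced, $S^1\circ b_a\circ S^1$ is finite. Proposition~\ref{delete}, applied in $R_f$, gives a finitely generated subsemigroup $T$ that is infinite modulo some $z$. We have $g(u)_{DC}=f_{DC}$, so $t_{DC}\pq z_{DC}$ for all $t\in T$. By Lemma~\ref{quotient}, there is therefore an infinite finitely generated torsion floored semigroup of degree $n$, which we again call $S$, with floor again called $f$, such that
\[s_{DC}=f_{DC}\qquad(s\in S).\]

In any product of elements of $S$, the terms involving a $DC$-block are additively idempotent and $\leq f$, so they are absorbed by $f$. Hence $s\mapsto s_{CC}$ and $s\mapsto s_{DD}$ are homomorphisms onto floored semigroups with floors $f_{CC}$ and $f_{DD}$. Both images are finite by assumption.

This time let $b_a$ be $f$ plus the $CD$-block of $[a]$, and let $g_a$ be $f$ plus its two diagonal blocks. For $s,s'\in S^1$, the matrix $s\circ b_a\circ s'$ is $f$ plus the block $s_{CC}[a]_{CD}s'_{DD}$. So there are finitely many such matrices, and Proposition~\ref{delete} applies again. But now $g(u)$ is $f$ plus the diagonal blocks of $[u]$, so it takes only finitely many values. Thus conclusions (2) and (3) of that proposition contradict each other.
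\end{proof}

\section{The finiteness theorem}\label{secproof}
We are ready for our main result.

\begin{Thm}\label{main}
Let $k$ be a commutative semiring. Then every finitely generated torsion subsemigroup of $M_n(k)$ is finite. More generally, every finitely generated torsion floored semigroup is finite.
\end{Thm}

The proof occupies this section. Suppose that the theorem is false, and let $n$ be the least degree of a counterexample over any commutative semiring. By Lemma~\ref{reduce}, there are reduced counterexamples of degree $n$. Among all of these, and all graphs for them, choose $S\subseteq R_f\subseteq M_n(k)$ and $\Gamma$ so that the rank $\rho$ of $\Gamma$ is least. By Proposition~\ref{positive}, $n\geq2$ and we may assume that $\Gamma$ is positive.

\subsection{Bounding the closed paths}
Given a finite set $B$ of words, let $\Gamma_B^f$ be obtained from $\Gamma_B$ by adding, for all $p,q$, an edge from $p$ to $q$ of weight $f_{pq}$. Let $O$ be the subsemiring of $k$ generated by $1$ and the weights of all closed paths of $\Gamma_B^f$. Let $C\subseteq O$ be the multiplicative monoid generated by the weights of the good closed paths of $\Gamma_B$.

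\begin{Prop}\label{bounded}
One can choose $B$, generating an infinite subsemigroup $T$, together with $c\in C$ and $h_0\in k^{\times}$, so that:
\begin{enumerate}
\item each element of $C$ divides a power of $c$ in $C$;
\item $ca\pq1$ for all $a\in O$;
\item $1+1\leq h_0\pq c^{-j}$ for some $j\geq 0$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\mathbf x=x_1x_2\cdots$ be as in Fact~\ref{recurrent}. By a \emph{factor} we mean a non-empty factor of $\mathbf x$. If $u$ is a factor, then $[u]\circ S$ is infinite, since $u$ has infinitely many right extensions in $\mathbf x$. As $S$ is reduced, $[u]$ has an invertible entry.

Let $H$ be the submonoid of $k^{\times}$ generated by all quotients $P/\mu$, where $P=[u]_{pq}$ is invertible, $u$ is a factor, and $\mu$ is the weight of a good path from $p$ to $q$ labelled $u$. Note that $1\leq h$ for all $h\in H$. Write $a\dom b$ if $a\pq hb$ for some $h\in H$, and $a\asymp b$ if $a\dom b\dom a$. The preorder $\dom$ is compatible with products, and a sum of elements $\dom b$ is $\dom b$. Let $G$ be the quotient of the group $k^{\times}$ by $\asymp$. The \emph{class} of a good path is the image of its weight in $G$.

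\smallskip
\emph{Step 1: entries of factors.} If $u$ is a factor and $\mu$ is the weight of a good path from $p$ to $q$ labelled $u$, then
\begin{equation}\label{entry}
[u]_{pq}\asymp\mu.
\end{equation}
Indeed, $\mu\leq[u]_{pq}$. Conversely, extend $u$ to a factor $aua'$ with $a,a'\in A$, and let $P=[aua']_{p'q'}$ be invertible. Choose good edges from $p'$ to $p$ and from $q$ to $q'$, labelled $a$ and $a'$, and let $\nu$ be the product of their weights. Then $\nu[u]_{pq}\leq P$, so $[u]_{pq}\leq(P/\nu\mu)\mu$, and $P/\nu\mu\in H$.

\smallskip
\emph{Step 2: products of return words.} By \eqref{entry}, all good paths from $1$ to $q$ labelled $x_1\cdots x_j$ have the same class $\alpha_j(q)$. A good path from $p$ to $q$ labelled $x_{i+1}\cdots x_j$, with $i\geq 1$, then has class $\alpha_i(p)\inv\alpha_j(q)$. Taking $i=j-1$ shows that, for $j\geq2$, the ratio $\alpha_j(q)/\alpha_j(1)$ depends only on $q$ and the letter $x_j$.

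Fix a letter occurring in $\mathbf x$. Let $2\leq j_1<j_2<\cdots$ be its positions after the first position of $\mathbf x$, and put $\beta_q=\alpha_{j_i}(q)/\alpha_{j_i}(1)$. Call $x_{j_i+1}\cdots x_{j_{i+1}}$ a \emph{return word}. By uniform recurrence there are finitely many return words, and each arises for infinitely many $i$. For a return word $r$, let $\chi(r)\in G$ be the class of the good closed paths at $1$ labelled $r$. Extend $\chi$ multiplicatively to products of return words. If $u$ is any such product, whether or not it is a factor, then each good path from $p$ to $q$ labelled $u$ has class $\beta_p\inv\chi(u)\beta_q$.

We claim that \eqref{entry} holds for all such products $u$. Cutting paths at the ends of the return words and applying \eqref{entry} to the pieces gives $W(u)_{pq}\dom\mu$. It remains to show that $f_{pq}\dom\mu$. Choose a factor $v$ that is a product of return words and uses each of them more often than $u$ does. Then $\chi(v)=\chi(u)\chi(u')$ for some non-empty product $u'$ of return words. Let $\nu$ be the weight of a good closed path at $q$ labelled $u'$. Since $f[u']\leq f\leq[v]$, we have
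\[f_{pq}\nu\leq f_{pq}\leq[v]_{pq}\asymp\mu\nu.\]
Cancelling $\nu$ proves the claim.

\smallskip
\emph{Step 3: the choice of $B$.} Let $r$ be a return word. As $S$ is torsion, $[r^N]=[r^{N'}]$ for some $N<N'$, and Step~2 gives $\chi(r)^N=\chi(r)^{N'}$. Hence the values of $\chi$ generate a finite subgroup of $G$, and $i\mapsto\alpha_{j_i}(1)$ is a finite colouring. Let $g$ be as in Fact~\ref{syndetic}. Let $B$ consist of the words $x_{j_i+1}\cdots x_{j_{i'}}$ such that $0<i'-i\leq g$ and $i,i'$ have the same colour. Then $B$ is finite and $B^+$ contains arbitrarily long factors, so $T$ is infinite.

We have $\chi=1$ on $B$. The weight of each edge of $\Gamma_B^f$ from $p$ to $q$ is $\leq[u]_{pq}$ for some $u\in B$, and hence is $\dom$ an element of class $\beta_p\inv\beta_q$. Therefore
\begin{equation}\label{Obounded}
a\dom1\qquad(a\in O).
\end{equation}

We also claim that for each $h\in H$,
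\begin{equation}\label{cofinal}
h\leq P/\mu\quad\text{for some }P\in O\cap k^{\times}\text{ and }\mu\in C.
\end{equation}
Write $h=\prod_{i=1}^m P_i/\mu_i$, where $P_i$ is an entry of $[u_i]$ as in the definition of $H$. By uniform recurrence, there is a factor $v\in B^+$ of the form $v_0u_1v_1\cdots u_mv_m$ with all $v_i$ non-empty. Let $[v]_{pq}$ be invertible. Use good paths labelled $v_0,\ldots,v_m$ to join the paths of weights $\mu_i$ into one path from $p$ to $q$. If $\nu$ is the product of the weights of the joining paths, then $\nu\prod P_i\leq[v]_{pq}$, and so $h\leq[v]_{pq}/(\nu\prod\mu_i)$. Multiplying numerator and denominator by the weight of a good edge of $\Gamma_B$ from $q$ to $p$ gives \eqref{cofinal}.

\smallskip
\emph{Step 4: the choice of $c$ and $h_0$.} Let $\gamma$ be the weight of a simple closed path of $\Gamma_B^f$, based at $p$. There is a word $u\in B^+$ with $\gamma^j\leq[u^j]_{pp}$ for all $j\geq1$. The entries $[u^j]_{pp}$ lie in $O$ and take finitely many values. Let $Z_{\gamma}$ be $1$ plus the sum of these values, and let $Z\in O$ be the product of the $Z_\gamma$ over all simple closed paths. Each element of $O$ is a sum of monomials in the weights $\gamma$, so $a\pq Z$ for all $a\in O$.

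By \eqref{Obounded} and \eqref{cofinal}, $\mu Z\pq P$ for some $\mu\in C$ and some invertible $P\in O$. Since $ZP\in O$, we get $\mu ZP\pq\mu Z\pq P$. Cancelling $P$ gives $\mu Z\pq1$. Let $c$ be a positive power of the product of the weights of all simple good closed paths of $\Gamma_B$, large enough that $\mu$ divides $c$ in $C$. Then (1) and (2) hold.

Finally, let $P'$ be an invertible entry of $[x_1x_2]$. As $n\geq2$, there are two distinct good paths contributing to it, of weights $\mu_1$ and $\mu_2$, say. Then $2\mu_1\mu_2\leq(\mu_1+\mu_2)^2\leq P'^2$. So $h_0=(P'/\mu_1)(P'/\mu_2)\in H$ satisfies $1+1\leq h_0$. By \eqref{cofinal}, (1) and (2), we have $h_0\pq c^{-j}$ for some $j$.
\end{proof}

Fix $B$, $T$, $c$ and $h_0$ as in the proposition. Note that $c\pq1$. By (1) and (2), every element $\mu$ of the group generated by $C$ satisfies $c^j\pq\mu\pq c^{-j}$ for some $j$.

For each vertex $p$, let $\lambda_p$ be the weight of a good edge of $\Gamma_B$ from $1$ to $p$. Conjugate by the diagonal matrix with entries $\lambda_p$, so that the weight $w$ of an edge from $p$ to $q$ becomes $\lambda_pw\lambda_q\inv$. This does not change the weights of closed paths, and it puts the weight of every good path of $\Gamma_B$ in the group generated by $C$. Consequently:
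\begin{equation}\label{lower}
\text{each entry of each element of $T$ is $\sq c^j$ for some $j$.}
\end{equation}
At this point $j$ may depend on the element.

Say that a finite multiset of edges of $\Gamma_B^f$ \emph{runs from $p$ to $q$} if adding an edge from $q$ to $p$ makes the in-degree equal to the out-degree at every vertex. The enlarged multiset is then a union of closed paths. Taking the added edge to be good and using (2), we find $j_0\geq0$ such that, for all $p,q$,
\begin{equation}\label{upper}
\text{each multiset running from $p$ to $q$ has weight $\pq c^{-j_0}$.}
\end{equation}
Here the weight of a multiset is the product of the weights of its edges. In particular, all entries of elements of $T$ are $\pq c^{-j_0}$.

\subsection{Truncation}
The minimality of the rank is used in the following lemma.

\begin{Lemma}\label{truncate}
For each $M\geq1$ there is a homomorphism $\p_M$ from $T$ to a finite semigroup such that $\p_M(s)=\p_M(s')$ implies that $s_{pq}$ and $s'_{pq}$ are congruent modulo $c^M$ for all $p,q$.
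\end{Lemma}
\begin{proof}
Work in $k[X_1^{\pm1},\ldots,X_n^{\pm1}]$. Replace each matrix entry in position $(p,q)$, and the weight of each edge of $\Gamma_B^f$ from $p$ to $q$, by its product with $X_p\inv X_q$. Let $k_1$ be the subsemiring generated by $1$ and the new edge weights. Then $T$ is a floored semigroup over $k_1$ with graph $\Gamma_B$, and $C\subseteq k_1$.

Put $N=M+j_0$. Let $k_2$ be the quotient of $k_1$ in which $a$ and $b$ are identified if $a+c^Nx=b+c^Ny$ for some $x,y\in k_1$. Let $\p_M$ be the induced map on $T$. By \eqref{upper}, the coefficient of $X_p\inv X_q$ in any element of $k_1$ is $\pq c^{-j_0}$. Comparing these coefficients shows that $\p_M$ has the stated property. It remains to prove that $\p_M(T)$ is finite.

Suppose not. By Lemma~\ref{reduce}, there is a homomorphism $\pi\colon k_1\to k_3$, factoring through $k_2$, such that $\pi(T)$ is infinite and reduced. It is a counterexample of degree $n$, with graph $\pi(\Gamma_B)$. An edge that is not good in $\Gamma_B$ is not good in $\pi(\Gamma_B)$. Indeed, its weight $w$ has $wT$ finite, so $\pi(w)\pi(T)$ is finite and $\pi(w)$ cannot be invertible.

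Let $F=\{\mu\in C\mid\pi(\mu)\in k_3^{\times}\}$. The restriction of $\pi$ to $F$ extends to the subgroup $\langle F\rangle$ of $k^{\times}$, and the image contains the weights of all good closed paths of $\pi(\Gamma_B)$. So the rank of $\pi(\Gamma_B)$ is at most that of $\langle F\rangle$. If $\langle F\rangle$ had the same rank as $\langle C\rangle$, then $c^j\mu=\mu'$ for some $j\geq1$ and $\mu,\mu'\in F$, and $\pi(c)$ would be invertible. This is impossible, since $\pi(c)^N=0$ and $k_3$ is non-trivial. Hence $\pi(\Gamma_B)$ has rank less than $\rho$, a contradiction.
\end{proof}

Next we make \eqref{lower} uniform on an infinite subsemigroup.

\begin{Lemma}\label{equivalent}
There is an infinite finitely generated subsemigroup of $T$ any two of whose elements are related by $\approx$.
\end{Lemma}
\begin{proof}
By Fact~\ref{brown}, there is an infinite finitely generated subsemigroup $T_1$ on which $\p_1$ is constant. Let $\sigma(s)$ denote the sum of the entries of $s$. Fix an idempotent $e\in T_1$ and put $\tau=\sigma(e)$.

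Let $s\in T_1$. From $e=e^2+f$ and $f\leq s$ we get $\tau\leq\tau^2+\sigma(s)$. From $\p_1(e)=\p_1(s)$ we get $\tau\pq\sigma(s)+c$. Therefore
\[\tau\pq(1+\tau)\sigma(s)+c\tau.\]
Since $c\pq1$, iteration gives $\tau\pq(1+\tau)\sigma(s)+c^i\tau$ for every $i\geq1$. By \eqref{lower} and \eqref{upper}, $c^i\tau\pq\sigma(s)$ for large $i$. Thus $\tau\pq(1+\tau)\sigma(s)\pq c^{-j_0}\sigma(s)$. So $\sigma(s)\sq c^{j_0}\tau$, and this bound is independent of $s$.

Choose $j$ so that $\tau$ and all entries of the generators of $T_1$ are $\sq c^j$. If $t,t'$ are generators and $s\in T_1$, then every entry of $t\circ s\circ t'$ is $\sq c^{2j}\sigma(s)\sq c^{3j+j_0}$. This covers all but finitely many elements of $T_1$. By \eqref{lower}, there is thus a single $M\geq 1$ such that all entries of all elements of $T_1$ are $\sq c^M$.

For $s,s'\in T_1$, the equality $\p_M(s)=\p_M(s')$ now implies $s\approx s'$. Another application of Fact~\ref{brown} finishes the proof.
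\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T_2$ be the subsemigroup given by Lemma~\ref{equivalent}. Lemma~\ref{difference} applies to it in $R_f$, with $d$ any element of $T_2$. (Any $s,s'\in T_2$ are congruent modulo $d$, since $s+s'=s'+s$.) By Fact~\ref{brown}, some $\sim$-class contains an infinite finitely generated subsemigroup $T_3$. Fix an idempotent $e\in T_3$.

For each generator $t$ of $T_3$, we have $t+w=e+w$ for some $w$ with $w\leq Nt$ and $w\leq Ne$. We may use the same $N$ for all generators. Then $Nt+t=Nt+e$, and repeating this gives $2Nt=Nt+Ne$. By symmetry, $2Ne=Nt+Ne$. So $mt=me$ with $m=2N$, and by induction on length $ms=me$ for all $s\in T_3$.

By Proposition~\ref{bounded}(3), $m\cdot1\leq(1+1)^m\leq h_0^m$. Hence the scalar $\delta=mh_0^{-m}$ satisfies $\delta\leq1$ and $\delta\sq c^j$ for some $j$. Moreover, $\delta s=\delta e$ for all $s\in T_3$. Put
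\[d=\delta e+f\in R_f.\]
For $s\in T_3$ we have $d=\delta s+f\leq s$. Since $\delta f+f=f$ by \eqref{absorb}, we also have
\[s\circ d=\delta se+f=\delta(s\circ e)+f=d,\]
and similarly $d\circ s=d$. By \eqref{lower}, all entries of $d$ are $\sq c^M$ for some $M$. So $T_3$ is finite modulo $d$ by Lemma~\ref{truncate}. Lemma~\ref{lift} now shows that $T_3$ is finite. This contradiction completes the proof.
\end{proof}

\section{Representations of torsion semigroups}
A finitely generated projective $k$-module is a retract of some $k^n$, so its endomorphism monoid embeds in $M_n(k)$ as a semigroup. Every finite semigroup acts faithfully on a finite set, and so embeds in a monoid of boolean matrices. Theorem~\ref{main} therefore has the following consequence.

\begin{Cor}\label{linear}
Let $S$ be a finitely generated torsion semigroup. Every representation of $S$ on a finitely generated projective module over a commutative semiring has finite image. In particular, $S$ has a faithful matrix representation over some commutative semiring if and only if $S$ is finite.
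\end{Cor}

Thus the irreducible and minimal $kS$-modules that are finitely generated and projective over $k$ are among those constructed in~\cite[Theorem~3.5]{IRS} for the finite quotients of $S$.

Because Theorem~\ref{main} holds for all commutative semirings, we may apply it to a universal one. This yields a bound that is uniform in $k$.

\begin{Cor}\label{bound}
There is a computable function $\beta(m,n,N)$ with the following property. Let $k$ be any commutative semiring and let $S\subseteq M_n(k)$ be an $m$-generated semigroup whose cyclic subsemigroups have at most $N$ elements. Then $|S|\leq\beta(m,n,N)$.
\end{Cor}
\begin{proof}
Each $s\in S$ satisfies $s^N=s^{N+N!}$. Take $m$ generic $n\times n$ matrices over the polynomial semiring over $\mathbb N$ in $mn^2$ variables. Let $\theta$ be the congruence on this semiring generated by equating the entries of $u^N$ and $u^{N+N!}$, for all products $u$ of the generic matrices. Modulo $\theta$, these matrices generate a torsion semigroup $U$ that maps onto $S$. By Theorem~\ref{main}, $U$ is finite.

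The congruence $\theta$ is recursively enumerable. Enumerate it until, for some $L$, every word of length $L$ has been shown equal to a shorter word. This happens because $U$ is finite, and we may take $\beta(m,n,N)=\sum_{i<L}m^i$.
\end{proof}

The finiteness problem likewise reduces to a problem about single matrices.

\begin{Cor}
Let $k$ be a computable commutative semiring for which one can decide whether a given matrix generates a finite semigroup. Then one can decide whether a given finite set of matrices over $k$ generates a finite semigroup.
\end{Cor}
\begin{proof}
List the products of the given matrices by length, and test each for being torsion. Stop when some product is not torsion or when some length produces no new matrix. By Theorem~\ref{main}, one of these events occurs.
\end{proof}

\subsection{Modules that are not projective}
If $k$ is a commutative ring and $M$ is a finitely generated $k$-module, then $\End_k(M)$ is a quotient of a subring of a matrix ring over $k$. So Fact~\ref{pi} gives a positive solution to the Burnside problem for $\End_k(M)$. We end by showing that over semirings the projectivity in Corollary~\ref{linear} cannot be dropped. The example combines Thue's cube-free words with the familiar encoding of a word by triangular matrices. Let $\mathbb B$ be the boolean semiring.

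\begin{Thm}\label{counter}
There is a two-generated module $M$ over $k=\mathbb B[x,y]$ such that $\End_k(M)$ contains an infinite two-generated semigroup satisfying $s^3=s^4$.
\end{Thm}
\begin{proof}
Let the letters $a$ and $b$ act on the right of $k^2$ by the matrices
\[\begin{pmatrix}x&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}y&1\\0&1\end{pmatrix}.\]
For a word $u$, let $\overline u$ be the monomial obtained by substituting $x$ for $a$ and $y$ for $b$. Both letters fix $(0,1)$. For $v=(1,0)$ we have
\[vu=\Bigl(\overline u,\ \sum\nolimits_p\overline p\Bigr),\]
where $p$ runs over the proper prefixes of $u$, including the empty one. In particular, $vu$ determines $u$.

Let $I\subseteq k^2$ consist of the vectors that are $\geq t\cdot vu'$ for some monomial $t$ and some word $u'$ containing a cube. The set $I$ is closed under adding arbitrary vectors, under multiplication by non-zero scalars, and under the action of $a$ and $b$. Hence collapsing $I$ to a point gives a $k$-module $M$, generated by the images of $(1,0)$ and $(0,1)$, on which $a$ and $b$ act by endomorphisms. All words containing a cube agree on these two generators. So the resulting semigroup satisfies $s^3=s^4$.

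Suppose that $t\cdot vu'\leq vu$. Comparing both coordinates shows that, for each prefix $p$ of $u'$, including $u'$ itself, $t\overline p$ is the monomial of a prefix of $u$. That prefix has length $\deg t+|p|$, so $u'$ occurs in $u$ as a factor. Therefore $vu\notin I$ when $u$ is cube-free, and distinct cube-free words act differently on $M$. There are infinitely many cube-free words on two letters~\cite{Thue}, so the semigroup is infinite.
\end{proof}

\begin{Rmk}
The semiring spanned by the semigroup of Theorem~\ref{counter} is a quotient of a subsemiring of $M_2(\mathbb B[x,y])$, and so it satisfies every semiring identity of that matrix semiring. Thus Fact~\ref{pi} is false for semirings.
\end{Rmk}

\end{document}
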